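\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf Existence and nonexistence of twisted modules for general
automorphisms of a vertex operator algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

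\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a finitely strongly generated vertex operator algebra of CFT
type. We prove that every automorphism $g$ of $V$ admits an irreducible
lower-bounded generalized $g$-twisted module. The automorphism need not be
inner, semisimple or of finite order, and $V$ need not be $C_{2}$-cofinite.
The module can be taken to be grading-restricted if the semisimple part of
$g$ fixes only the origin of the associated variety of $V$. For
automorphisms of finite order, we also obtain lower-bounded twisted modules
for subquotients of such algebras, without assuming that the subquotient is
finitely generated. On the other hand, the simple affine vertex operator
algebra of $\mathfrak{sp}_{4}$ at level $-1/2$ has an involution with no
nonzero ordinary twisted module. This disproves the existence conjecture
for ordinary twisted modules recorded by Dong, Li and Mason.
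\end{abstract}

\section{Introduction}

An orbifold theory is built from the twisted modules for a vertex operator
algebra $V$ and a group of its automorphisms. Such modules first appeared
in the construction of the moonshine module \cite{FLM}. The algebra $V$ is
always a module for itself, but for an automorphism $g\ne 1$ there is no
evident $g$-twisted module. The present paper studies when one exists.
Except in one example below, $V$ is of {\it CFT type}: $V_{(0)}=\C\one$ and
$V_{(n)}=0$ for $n<0$.

Huang \cite{H1} defined strongly $\C/\Z$-graded and strongly $\C$-graded
generalized $g$-twisted modules for $g$ of arbitrary order. His main
theorem, which extends a construction of Li \cite{Li}, produces strongly
$\C$-graded ones when $g=e^{2\pi i\res_{x}Y(u,x)}$ for some $u\in V_{(1)}$
with $L(1)u=0$. The construction is explicit and functorial. It applies
only to these inner automorphisms, and the weights of the resulting modules
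need not be bounded below.

For $g$ of finite order, Dong, Li and Mason \cite{DLM1} recorded two
conjectures. The first is that an ordinary $g$-twisted module always
exists. The second, which is weaker, is that the twisted Zhu algebra
$A_{g}(V)$ is never zero. They proved both for simple $C_{2}$-cofinite $V$
in \cite{DLM2}, using the modular invariance of trace functions. Recently
Dong, Gao, Ren and Zhu \cite{DGRZ} studied trace functions of finitely
strongly generated algebras without $C_{2}$-cofiniteness. Among other
things, they use them to prove the nonvanishing of a Ramond Zhu algebra,
where the twist is the involution $e^{2\pi iL(0)}$ of a half-integrally
graded algebra.

In \cite{H2} it is asserted that every automorphism of every
grading-restricted vertex algebra has a nonzero lower-bounded twisted
module. This cannot hold in the generality stated. Let $g$ interchange the
summands of $U\oplus U$, where $U$ is a vertex operator algebra, and let
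$e=(\one,-\one)$. Since $ge=-e$ and $L(-1)e=0$, the field $Y^{g}(e,x)$ on a
twisted module involves only powers in $\frac12+\Z$ and has derivative
zero. So it vanishes. As $Y(e,x)e$ is the vacuum, the module is zero. We
therefore use neither that assertion nor its consequences.

Our main result, Theorem \ref{main}, replaces the inner automorphisms of
\cite{H1} by arbitrary ones. {\it If $V$ is finitely strongly generated,
then every automorphism $g$ has an irreducible lower-bounded generalized
$g$-twisted module.} We also obtain strongly $\C/\Z$-graded and strongly
$\C$-graded modules under a condition on fixed points in the associated
variety, which is weaker than $C_{2}$-cofiniteness. For $g$ of finite
order, Corollary \ref{subquotient} gives lower-bounded twisted modules for
all subquotients of finitely strongly generated algebras, including
fixed-point subalgebras and cosets. Thus the second conjecture holds for
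all these algebras. {\it The first conjecture is false} (Theorem
\ref{counter}), even for an involution of a simple affine vertex operator
algebra. We do not settle the second conjecture for algebras of CFT type
with no growth condition at all.

The idea of exchanging the two cycles of a torus comes from \cite{DLM2}.
The difficulty is that, without $C_{2}$-cofiniteness, we have no
differential equation from which to expand the transformed trace. We
replace the expansion by an estimate. If there is no twisted module, then
$\tr ge^{-tL(0)}$ tends to zero, as $t\to0$, faster than the
Phragm\'en--Lindel\"of principle permits. This works when the eigenvalues
of $g$ have absolute value $1$. Otherwise the trace can diverge for small
$t$, and we need a second, algebraic, argument. It shows that the existence
of a module is a periodic condition on the logarithms of the eigenvalues
and that it holds on a Zariski open set.

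The paper is organized as follows. In Section 2, we describe twisted
modules by their components and construct universal modules. In Section 3,
we treat automorphisms whose eigenvalues have absolute value $1$. The
periodicity is proved in Section 4. The main theorem and the counterexample
are given in Section 5.

\section{Twisted modules in terms of their components}

In this section, we reduce the existence problem to the nonvanishing of a
module given by generators and relations.

Write $Y(a,x)=\sum_{n}a_{n}x^{-n-1}$ and
$V_{\le D}=\coprod_{n\le D}V_{(n)}$. The algebra $V$ is {\it finitely
strongly generated} if, for some $D$, it is spanned by the monomials
$a^{1}_{-n_{1}}\cdots a^{r}_{-n_{r}}\one$ with $n_{j}\ge1$ and
$1\le\wt a^{j}\le D$. Let $g=\sigma e^{2\pi i\CN}$ be the Jordan
decomposition of an automorphism $g$. Here $\sigma$ is a semisimple
automorphism and $\CN$ is a locally nilpotent derivation which commutes
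with $\sigma$ and annihilates the conformal element $\omega$.

Let $A$ be $\C/\Z$ or $\C$. We fix a grading
$V=\coprod_{\alpha\in A}V^{[\alpha]}$ of the vertex algebra $V$ which is
{\it compatible with $g$}: the element $\omega$ lies in $V^{[0]}$, each
$V^{[\alpha]}$ is $g$-stable, and $\sigma=e^{2\pi i\alpha}$ on
$V^{[\alpha]}$. For $A=\C/\Z$ this is the grading by generalized
eigenspaces. Bases of subspaces of $V$ will be homogeneous.

We use the notion of strongly $A$-graded generalized $g$-twisted module
$W=\coprod W_{[n]}^{[\alpha]}$ of \cite[Definition 3.1]{H1}. As in
\cite[Definition 2.1]{HY}, we require $gY^{g}(v,x)=Y^{g}(gv,x)g$, and we
compare branches in the duality property only at points with nearby
arguments. The grading-restriction condition says that
$\dim W_{[n]}^{[\alpha]}<\infty$ and that $W_{[n+l]}^{[\alpha]}=0$ for
sufficiently negative real $l$. If we require instead that the real parts
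of all weights have a common lower bound, we obtain a {\it lower-bounded
generalized $g$-twisted module}.

Let $\Gamma\subset A$ be the subgroup generated by the $\alpha$ with
$V^{[\alpha]}\ne0$, and let
\[
P=\{(\alpha,r)\in\Gamma\times\C\mid r\equiv\alpha \bmod \Z\}.
\]
This is a countable torsion-free group. We identify $n\in\Z$ with $(0,n)$,
so that $P/\Z=\Gamma$, and write $V^{[\nu]}=V^{[\alpha]}$ for
$\nu=(\alpha,r)$. Let $\E$ be the set of homomorphisms $\rho:P\to\C$ with
$\rho(1)=1$, and let $\E_{\R}$ be the subset of real-valued ones. Define
$\rho_{0}\in\E$ by $\rho_{0}(\alpha,r)=r$.

Let $T$ be the tensor algebra of $\coprod_{\nu\in P}V^{[\nu]}$. We denote
the element $v$ of the summand labeled $\nu$ by $v(\nu)$ and call it a {\it
mode}. The algebra $T$ is spanned by {\it words}
$v^{m}(\nu_{m})\cdots v^{1}(\nu_{1})$ and is graded by their {\it index}
$\nu_{1}+\cdots+\nu_{m}$.

\begin{defn}
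For $\rho\in\E$, a {\it $\rho$-module} is a $T$-module in which every
vector is annihilated by $v(\nu+j)$ for all large $j\in\Z$, and in which
\begin{equation}\label{unit}
\one(n)=\delta_{n,0}
\end{equation}
and
\begin{multline}\label{jacobi}
\sum_{j\ge0}(-1)^{j}\binom{n}{j}
\Big(a(\mu+n-j)b(\nu-n+j)-(-1)^{n}b(\nu-j)a(\mu+j)\Big)\\
=\sum_{j\ge0}\bigg(\Big(\binom{\wt a-1+\rho(\mu)+\CN}{j}a\Big)_{n+j}b
\bigg)(\mu+\nu)
\end{multline}
for $n\in\Z$ and homogeneous $a\in V^{[\mu]}$, $b\in V^{[\nu]}$.
\end{defn}

We need the following result of Bakalov \cite{B} and Huang and Yang
\cite[Section 2]{HY}. Twisted vertex operators have the form
\begin{equation}\label{field}
Y^{g}(a,x)=\sum_{\mu\in\nu+\Z}(x^{-\CN}a)(\mu)\,x^{-\rho_{0}(\mu)-\wt a},
\qquad a\in V^{[\nu]},
\end{equation}
and, given the other axioms, the duality property is equivalent to
(\ref{jacobi}) with $\rho=\rho_{0}$.

Let $\lambda\in\E_{\R}$. The {\it depths} of a word
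$v^{m}(\nu_{m})\cdots v^{1}(\nu_{1})$ are the numbers
$\lambda(\nu_{1}+\cdots+\nu_{j})$, $1\le j\le m$. The word is {\it
lowering} if one of its depths is positive. Lowering words span a left
ideal $I_{\lambda}$, and the sums in (\ref{jacobi}) are finite on each
element of $T/I_{\lambda}$. Let $M(\rho,\lambda)$ be the largest quotient
of $T/I_{\lambda}$ which is a $\rho$-module, and let $w$ be the image of
$1$ in it. Homomorphisms from $M=M(\rho,\lambda)$ to a $\rho$-module
correspond to vectors annihilated by $I_{\lambda}$. We have
$M=\coprod_{\nu\in P}M_{\nu}$, with $M_{\nu}=0$ when $\lambda(\nu)>0$.

Every vector in
\[
B=B(\rho,\lambda)=\coprod_{\lambda(\nu)=0}M_{\nu}
\]
is annihilated by $I_{\lambda}$ and so defines an endomorphism of $M$.
Hence concatenation of words makes $B$ an algebra with identity $w$, and
makes $M$ a right $B$-module containing $B$ as a direct summand. In
particular, $M\ne0$ if and only if $B\ne0$. The algebra $B$ is a variant of
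the zero-mode algebra of \cite{HY}. It will be important that $\rho$ and
$\lambda$ can vary independently.

\begin{prop}\label{module}
Suppose that $M=M(\rho_{0},\lambda)$ is nonzero and that $M_{\nu}=0$
whenever $\re\rho_{0}(\nu)>0$. Then some quotient $W$ of $M$ is an
irreducible lower-bounded generalized $g$-twisted $V$-module. If all the
$M_{\nu}$ are finite dimensional, then $W$ is strongly $A$-graded.
\end{prop}
\begin{proof}
The algebra $M_{0}$ is nonzero and has at most countable dimension. We use
Amitsur's argument to find $c\in\C$ such that $\omega(0)-c$ has no left
inverse in it. If there were left inverses $b_{c}$ for all $c$, there would
be a nontrivial relation $\sum_{j}\gamma_{j}b_{c_{j}}=0$. Multiplying on
the right by $\prod_{j}(\omega(0)-c_{j})$ gives $f(\omega(0))=0$ for a
nonzero polynomial $f$. But $f(\omega(0))$ is a product of left invertible
elements, a contradiction.

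Thus $M/M(\omega(0)-c)$ is a nonzero cyclic graded module. Let $W$ be its
quotient by a maximal proper graded submodule. Taking $b=\one$, $\nu=0$ and
$n=-2$ in (\ref{jacobi}), and then using the case $n=0$, we obtain
\begin{equation}\label{der}
-\big((\rho_{0}(\mu)+\CN)a\big)(\mu)=(L(-1)a+L(0)a)(\mu)=[\omega(0),a(\mu)].
\end{equation}
So $\omega(0)-c+\rho_{0}(\nu)$ is locally nilpotent on $W_{\nu}$. Put
$W_{[c-r]}^{[\alpha]}=W_{(\alpha,r)}$, let $g$ act as
$e^{2\pi i(c-\omega(0))}$, and define $Y^{g}$ by (\ref{field}).
Equivariance is clear from (\ref{field}), and the identity property is
(\ref{unit}). The $L(-1)$-derivative property and the compatibility with
$g$ follow from (\ref{der}), and duality follows from (\ref{jacobi}). All
weights have real part at least $\re c$. The last assertion is now clear.
\end{proof}

\section{Automorphisms whose eigenvalues have absolute value $1$}

In this section, we prove that $M(\lambda,\lambda)\ne0$ under a growth
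condition. The letter $C$ denotes constants whose value may change from
line to line.

\begin{defn}
Let $h$ be an automorphism of $V$ whose eigenvalues have absolute value
$1$. The pair $(V,h)$ has {\it moderate growth} if the following conditions
hold.
\begin{enumerate}
\item For some $\theta<1$, we have $\dim V_{(k)}\le\exp(Ck^{\theta})$.
\item Given $D$ and a basis of $V_{\le D}$, there is a constant $C$ with
the following property. For each $k\ge2$, there are norms on
$V_{(0)},\dots,V_{(k)}$ for which $h$, and all the operators $a_{n}$
between these spaces with $a$ in the basis, have norm at most $k^{C}$.
\end{enumerate}
\end{defn}

Bounds on zero modes are used for a similar purpose in
\cite[Section 5]{DGRZ}.

\begin{prop}\label{growth}
If $V$ is finitely strongly generated and the eigenvalues of $h$ have
absolute value $1$, then $(V,h)$ has moderate growth.
\end{prop}
\begin{proof}
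Enlarge $D$ so that $U=\coprod_{n=1}^{D}V_{(n)}$ strongly generates $V$.
Since ordered monomials span $V$, the graded dimension of $V$ is dominated
by $\prod_{n\ge1}(1-q^{n})^{-\dim U}$. This gives the first condition with
$\theta=1/2$.

Fix $k\ge2$. No constant below depends on $k$. Take a basis of $U$ in which
$h$ is triangular, and multiply its elements by suitable fixed powers of
$k$. We obtain a basis $\mathcal{B}$ in which every column of $h$ has
$\ell^{1}$-norm at most $1+C/k$. The change of basis and its inverse have
entries bounded by $k^{C}$, so it suffices to bound the modes of elements
of $\mathcal{B}$.

For a monomial $x=c^{1}_{-n_{1}}\cdots c^{r}_{-n_{r}}\one$ with
$c^{j}\in\mathcal{B}$ and $n_{j}\ge1$, not necessarily ordered, let
$\deg x=\sum\wt c^{j}$. For $\Lambda\ge1$, put
\[
\|v\|=\inf\Big\{\sum_{x}|\gamma_{x}|\Lambda^{\deg x}\;\Big|\;
v=\sum_{x}\gamma_{x}x\Big\}.
\]
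There are finitely many monomials of each weight, so this is a norm on each
$V_{(l)}$. For $l\le k$, the norm of $h$ on $V_{(l)}$ is at most
$(1+C/k)^{k}\le e^{C}$. The inequality
\begin{equation}\label{norm}
\|a_{n}v\|\le\Lambda^{\wt a}\|v\|,\qquad a\in\mathcal{B},
\end{equation}
is obvious for $n<0$. We prove it for $n\ge0$ and
$s=\wt a+\wt v\le k+D$ by induction on $s$, for a suitable $\Lambda$.

It suffices to show that $\|a_{n}x\|\le\Lambda^{\wt a+\deg x}$ for
monomials $x$, and we may assume $n<s$. Moving $a_{n}$ to the right gives
at most $s$ terms
\[
x'\sum_{0\le j<2D}\binom{n}{j}(a_{j}b)_{n-m-j}\,x'',
\]
one for each factorization $x=x'b_{-m}x''$. Each $a_{j}b$ is a combination,
with coefficients at most $k^{C}$, of boundedly many monomials
$c^{1}_{-n_{1}}\cdots c^{r}_{-n_{r}}\one$ of weight at most
$\wt a+\wt b-1$. The vertex operator of such a monomial is a normally
ordered product of derivatives of the $Y(c^{i},\cdot)$. So its mode acts on
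$x''$ as a sum of terms in which some of the $c^{i}$ act first, by
nonnegative modes, and the others then act by negative modes.

In a nonzero term all mode numbers have absolute value at most $s$. Hence
the number of terms and their coefficients are at most $k^{C}$. Since
$\wt x''+\sum\wt c^{i}<s$, the induction hypothesis applies to each
nonnegative mode. Therefore
\[
\|a_{n}x\|\le k^{C_{1}}\Lambda^{\wt a+\deg x-1},
\]
where $C_{1}$ is independent of $s$ and $\Lambda$. The choice
$\Lambda=k^{C_{1}}$ completes the induction, and (\ref{norm}) gives the
second condition.
\end{proof}

Next we estimate correlation functions on a torus, uniformly in the number
of points. Let $\Y(v,z)=Y(e^{zL(0)}v,e^{z})$ and
$Y[v,z]=Y(e^{zL(0)}v,e^{z}-1)$. For $0<t\le1$, consider the series
\[
G(v^{1},z_{1};\dots;v^{m},z_{m})
=\tr_{V}\Y(v^{1},z_{1})\cdots\Y(v^{m},z_{m})\,h\,e^{-tL(0)}.
\]

\begin{lemma}\label{correl}
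Suppose that $(V,h)$ has moderate growth, and let
$\beta=\max(1,\theta/(1-\theta))$. The series $G$ converges absolutely for
\begin{equation}\label{region}
\re z_{1}>\cdots>\re z_{m}>\re z_{1}-t
\end{equation}
and extends to a meromorphic function on $\C^{m}$ with the following
properties.
\begin{enumerate}
\item It is symmetric in the pairs $(v^{j},z_{j})$ and is unchanged when
one pair $(v,z)$ is replaced by $(hv,z-t)$. Its poles lie on the
hyperplanes $z_{i}-z_{j}\in t\Z+2\pi i\Z$.
\item The Laurent expansion of $G(a,z_{2}+z;b,z_{2};\dots)$ at $z=0$ is
$G(Y[a,z]b,z_{2};\dots)$.
\item Let the $v^{j}$ belong to a fixed basis of $V_{\le D}$, and let
$0<\eta\le1/m$. If $-t\le\re z_{j}\le0$, $|\im z_{j}|\le1$ and
$|\im(z_{i}-z_{j})|\ge\eta/2\pi$ for $i\ne j$, then
\begin{equation}\label{bound}
|G|\le\exp(Ct^{-\beta})\Big(\frac{2}{\eta t}\Big)^{Cm},
\end{equation}
where $C$ is independent of $m$, $t$ and $\eta$.
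\end{enumerate}
\end{lemma}
\begin{proof}
Take the $v^{j}$ in a basis of $V_{\le D}$. Let
$\delta_{1},\dots,\delta_{m}$ be the successive differences in
(\ref{region}), which sum to $t$, and let $\delta$ be the smallest. The
series is a sum over $k_{1},\dots,k_{m}\ge0$. Up to a phase, each term is
$e^{-\sum\delta_{j}k_{j}}$ times the trace of a product of $h$ and $m$
modes passing through $V_{(k_{1})},\dots,V_{(k_{m})}$.

Let $k=\min k_{j}$ and $k'=\sum k_{j}$. The product has rank at most
$\dim V_{(k)}$ and spectral radius at most $(k'+2)^{Cm}$. Moreover
$\sum\delta_{j}k_{j}\ge tk/2+\delta k'/2$, and
\[
\dim V_{(k)}e^{-tk/2}\le\exp(Ct^{-\beta}),\qquad
(k'+2)^{Cm}e^{-\delta k'/4}\le(2m/\delta)^{C'm}.
\]
Summing the remaining factor $e^{-\delta k'/4}$, we obtain absolute
convergence and
\begin{equation}\label{crude}
|G|\le\exp(Ct^{-\beta})(2m/\delta)^{Cm}.
\end{equation}

By locality, the formal series
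$\prod_{i<j}(e^{z_{i}}-e^{z_{j}})^{2D}G$ does not depend on the order of
the fields. It therefore converges absolutely on all $m!$ permutations of
the region (\ref{region}). The domain of absolute convergence of a Laurent
series is logarithmically convex, so it converges locally uniformly on
their convex hull
\[
\Omega=\{z\mid|\re(z_{i}-z_{j})|<t\text{ for all }i,j\}.
\]
This continues $G$ symmetrically to $\Omega$. Property 2 holds there by the
associativity of $V$, applied to the trace on each $V_{(k)}$.

By cyclicity of the trace, $G$ is unchanged when the pair $(v,z)$ with the
largest $\re z$ is replaced by $(hv,z-t)$. Two generic points of $\Omega$
which are congruent modulo $t\Z^{m}$ are related by a sequence of such
moves or their inverses. The translates of $\Omega$ by $t\Z^{m}$ cover
$\C^{m}$, so we obtain the continuation and Properties 1 and 2.

At a point as in Property 3, $G$ is holomorphic on the closed polydisc of
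radius $r=\eta t/20$. The estimate (\ref{crude}) holds almost everywhere on
this polydisc, where now $\delta$ is the least distance from the numbers
$\re(z_{i}-z_{j})$, $i\ne j$, to $t\Z$ (and $\delta=t$ if $m=1$). Indeed,
reducing to (\ref{region}) applies a bounded power of $h$ to each $v^{j}$,
which costs a factor $C^{m}$. The fraction of the volume of the polydisc on
which $\delta<x$ is at most $Cm^{2}x/r$. So the mean of $\log(1/\delta)$ is
at most $1+\log(Cm^{2}/r)$. Since $\log|G|$ is plurisubharmonic, its value
at the center is at most its mean. This proves (\ref{bound}).
\end{proof}

For $\lambda\in\E_{\R}$, let $g_{\lambda}$ be the automorphism of $V$ which
acts on $V^{[\nu]}$ as $e^{2\pi i(\lambda(\nu)+\CN)}$.

\begin{thm}\label{analytic}
If $(V,g_{\lambda})$ has moderate growth, then $M(\lambda,\lambda)\ne0$.
\end{thm}
\begin{proof}
Let $h=g_{\lambda}$ and $Z(t)=\tr_{V}he^{-tL(0)}$. We first construct a
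linear functional on $T$ which respects the relations and takes the value
$Z(t)$ at $1$.

By \cite[Theorem 4.2.1]{Z}, $Y[\cdot,z]$ is a vertex operator algebra
structure on $V$ whose grading operator has the form
$L[0]=L(0)+\sum_{n>0}c_{n}L(n)$. This operator commutes with $h$ and $\CN$
and preserves the spaces $V^{[\alpha]}$ and $V_{\le D}$. Put
$\kappa=it/2\pi$ and
\[
F(v^{1},\zeta_{1};\dots;v^{m},\zeta_{m})
=G(\kappa^{L[0]}v^{1},\kappa\zeta_{1};\dots;
\kappa^{L[0]}v^{m},\kappa\zeta_{m}).
\]
Since
$\kappa^{L[0]}Y[a,\zeta]b=Y[\kappa^{L[0]}a,\kappa\zeta]\kappa^{L[0]}b$, the
function $F$ again has Property 2. It is unchanged when $(v,\zeta)$ is
replaced by $(hv,\zeta+2\pi i)$, and its poles lie on
$\zeta_{i}-\zeta_{j}\in2\pi i\Z+(4\pi^{2}/t)\Z$.

For a word $y=v^{m}(\nu_{m})\cdots v^{1}(\nu_{1})$, choose
$-2\le s_{1}<\cdots<s_{m}\le2$ and set
\[
\Phi(y)=\int F\big(e^{\zeta_{1}(\lambda(\nu_{1})+\CN)}v^{1},\zeta_{1};
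\dots;e^{\zeta_{m}(\lambda(\nu_{m})+\CN)}v^{m},\zeta_{m}\big)
\prod_{j}\frac{d\zeta_{j}}{2\pi i},
\]
where $\zeta_{j}$ runs from $s_{j}/t$ to $s_{j}/t+2\pi i$. The integrand
has period $2\pi i$ in each variable, so $\Phi(y)$ does not depend on the
$s_{j}$. We have $\Phi(1)=Z(t)$. On $V_{\le D}$, the operators
$\kappa^{L[0]}e^{\zeta_{j}\CN}$ are bounded by $(2/t)^{C}$. Hence, if the
$v^{j}$ lie in a fixed basis of $V_{\le D}$ and the $s_{j}$ are at least
$\eta$ apart, with $\eta\le1/m$, then
\begin{equation}\label{phi}
|\Phi(y)|\le\exp(Ct^{-\beta})\Big(\frac{2}{\eta t}\Big)^{Cm}
\exp\Big(\frac1t\sum_{j}s_{j}\lambda(\nu_{j})\Big).
\end{equation}

The relations (\ref{unit}) and (\ref{jacobi}) with $\rho=\lambda$,
multiplied by arbitrary words on both sides, hold after applying $\Phi$
term by term. This is clear for (\ref{unit}). For (\ref{jacobi}), take the
integrand for a word containing $a(\mu)b(\nu)$, with corresponding
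variables $\zeta'$ and $\zeta''$, and multiply it by
$(e^{\zeta'-\zeta''}-1)^{n}$. Integrate with $\re\zeta'$ slightly larger
than $\re\zeta''$, then with $\re\zeta'$ slightly smaller, and subtract.
Expanding the extra factor in its two uniformly convergent series gives the
left-hand side of (\ref{jacobi}). By the residue theorem and Property 2,
the same difference is obtained by replacing $a(\mu)b(\nu)$ with the mode
of index $\mu+\nu$ of
\[
\res_{\zeta}(e^{\zeta}-1)^{n}Y[e^{\zeta(\lambda(\mu)+\CN)}a,\zeta]b
=\res_{x}x^{n}Y\big((1+x)^{\wt a-1+\lambda(\mu)+\CN}a,x\big)b.
\]
Here we use that $\CN$ is a derivation. This is the right-hand side of
(\ref{jacobi}).

Now suppose that $M(\lambda,\lambda)=0$. Then, modulo $I_{\lambda}$, the
element $1$ is a finite linear combination of relations multiplied on both
sides by words. We may take all terms to have index $0$. The difference
between $1$ and this combination is a finite or infinite series
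$\sum_{l\ge1}c_{l}y_{l}$ of lowering words of index $0$, and
\begin{equation}\label{insert}
\Phi(xx')=\sum_{l}c_{l}\Phi(xy_{l}x')
\end{equation}
for all words $x$ and $x'$. The series does not depend on $t$. The $y_{l}$
have length at most some $p$, and their letters may be taken from a fixed
basis of some $V_{\le D}$. Apart from finitely many, they come from
finitely many tails of the left-hand side of (\ref{jacobi}). Along such a
tail one depth increases by $1$ at each step, the other depths are
constant, and the coefficients grow polynomially. So, for a suitable
numbering, there are $K,\epsilon>0$ such that $|c_{l}|\le Kl^{K}$, every
depth of $y_{l}$ is at least $-K$, and the largest depth of $y_{l}$ is at
least $\epsilon l$.

Write $y_{l}=y'_{l}y''_{l}$, cutting at the largest depth. Applying
(\ref{insert}) $n$ times, each time at the previous cut, we obtain
\[
Z(t)=\sum_{l_{1}}\cdots\sum_{l_{n}}c_{l_{1}}\cdots c_{l_{n}}
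\Phi(y'_{l_{1}}\cdots y'_{l_{n}}\,y''_{l_{n}}\cdots y''_{l_{1}}).
\]
A word on the right has $m\le pn$ letters. Its depths $d_{1},\dots,d_{m}$
are at least $-K$, the last one is $0$, and the depth at the central cut is
at least $\epsilon\sum l_{i}$. Choose the $s_{j}$ in $[-2,-1]$ for the
letters to the right of this cut and in $[1,2]$ for the others, with
spacing at least $\eta=1/pn$. Summation by parts gives
\[
\sum_{j}s_{j}\lambda(\nu_{j})=-\sum_{j<m}(s_{j+1}-s_{j})d_{j}
\le4K-2\epsilon\sum_{i}l_{i}.
\]
For small $t$ we have $\sum_{l}Kl^{K}e^{-2\epsilon l/t}\le e^{-\epsilon/t}$.
Since $\beta\ge1$, (\ref{phi}) yields
\[
|Z(t)|\le\exp(Ct^{-\beta})\Big((2pn/t)^{Cp}e^{-\epsilon/t}\Big)^{n}
\]
for all $n\ge1$ and all small $t$. If $n=\lceil t^{-Q}\rceil$ with $Q$
fixed, the expression in the large parentheses is less than $e^{-1}$ for
small $t$. As $Q$ is arbitrary, we conclude that
\begin{equation}\label{decay}
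Z(t)=O(\exp(-t^{-Q}))\quad\text{as }t\to0^{+},\text{ for every }Q.
\end{equation}

On the other hand, $Z$ is holomorphic for $\re t>0$ and
$|Z(t)|\le\sum_{k}\dim V_{(k)}e^{-k\re t}$. Thus
$|Z(1/s)|\le C\exp(C|s|^{\beta})$ for $|\arg s|\le\pi/4$. Fix $q>\beta$.
Then $Z(1/s)e^{-s^{q}}$ is bounded for $|\arg s|\le\pi/4q$. As a function
$f$ of $u=s^{2q}$, it is bounded and holomorphic in the right half-plane.
By (\ref{decay}), $f(u)e^{Nu}$ is bounded on the positive axis for every
$N>0$. The Phragm\'en--Lindel\"of principle, applied in the two quadrants
and then in the half-plane, gives $|f(u)e^{Nu}|\le\sup|f|$ for every $N$.
So $Z=0$. This is impossible, since $V_{(0)}=\C\one$ implies $Z(t)\to1$ as
$t\to+\infty$.
\end{proof}

\section{Periodicity in the eigenvalues}

In this section, we show that the nonvanishing of $M(\rho,\lambda)$ is a
periodic condition on $\rho$. The main step passes from highest weight
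modules to lowest weight modules for a filtered algebra. It is similar in
spirit to wall-crossing for quantized symplectic resolutions (see
\cite{Lo}), but no smoothness is assumed. The method, local cohomology over
a Rees algebra, is taken from the theory of noncommutative dualizing
complexes (see \cite{YZ}).

We recall a consequence of graded local duality
\cite[Sections 3.5 and 3.6]{BH}. Let $R$ be a commutative algebra generated
by finitely many elements of positive degree, and let $X$ be a nonzero
finitely generated graded $R$-module of Krull dimension $e$. The graded
dual $E^{i}$ of the local cohomology $H^{i}_{R_{+}}(X)$ is a finitely
generated module for $R/\mathrm{Ann}\,X$. It vanishes unless $0\le i\le e$,
it has dimension at most $i$, and $E^{e}$ is nonzero of dimension $e$.

\begin{prop}\label{ring}
Let $B=\coprod_{n\in\Z}B_{n}$ be a graded algebra with an exhaustive
algebra filtration $\C1=F_{0}\subset F_{1}\subset\cdots$ by graded
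subspaces. Suppose that $\gr B$ is commutative and finitely generated. Then
$BB_{>0}=B$ if and only if $BB_{<0}=B$.
\end{prop}
\begin{proof}
By symmetry, it suffices to assume that $X=B/BB_{>0}$ is nonzero and to
prove that $BB_{<0}\ne B$. Note that $X_{n}=0$ for $n>0$.

Let $\tilde B=\coprod_{d}F_{d}\hbar^{d}$ be the Rees algebra. It is graded
by $d$, the {\it degree}, and by $n$, the {\it charge}. It is left and
right Noetherian because $R=\tilde B/\hbar\tilde B=\gr B$ is. Let
$\tilde X$ be the Rees module of $X$ for the quotient filtration. Then
$\bar X=\tilde X/\hbar\tilde X$ is a nonzero quotient of $R$ without
positive charges. Define $e$ and $E^{i}$ as above for $\bar X$. Each
$E^{i}$ is a finitely generated module for the ring $\bar X$, so its
charges are bounded above.

Let $J^{\bullet}$ be a resolution of $\tilde X$ by injective bigraded
modules. Let $J^{\bullet}_{\rm tor}$ consist of the elements annihilated by
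$\tilde B_{d\ge s}$ for some $s$. Multiplication by $\hbar$ is surjective
on $J^{i}$. It is also surjective on $J^{i}_{\rm tor}$, as one sees by
extending homomorphisms along the injection
$\hbar:\tilde B/\tilde B_{d\ge s}\to\tilde B/\tilde B_{d\ge s+1}$. Its
kernel on $J^{\bullet}$ is a complex of injective bigraded $R$-modules
whose only cohomology is $\bar X$, in position $1$. Let $N^{i}$ be the
bigraded dual of $H^{i}=H^{i}(J^{\bullet}_{\rm tor})$. Up to shifts of
degree, we obtain an exact sequence of right $\tilde B$-modules
\begin{equation}\label{les}
E^{i+1}\to N^{i+1}\xrightarrow{\hbar}N^{i+1}\to E^{i}\to N^{i}
\xrightarrow{\hbar}N^{i}\to E^{i-1}.
\end{equation}

Every element of $H^{i}$ is annihilated by a power of $\hbar$, and the
kernel of $\hbar$ on $H^{i}$ is a quotient of $H^{i-1}_{R_{+}}(\bar X)$. So
the degrees of $H^{i}$ are bounded above and those of $N^{i}$ are bounded
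below. Since $N^{i}/\hbar N^{i}$ embeds in $E^{i-1}$, the graded Nakayama
lemma shows that $N^{i}$ is finitely generated and that its charges are
bounded above.

Let $K$ be the kernel of $\hbar$ on $N^{e}$. As $N^{e}$ is Noetherian,
$K\cap\hbar^{j}N^{e}=0$ for large $j$. The successive quotients of the
filtration $K\cap\hbar^{j}N^{e}$ are subquotients of $N^{e}/\hbar N^{e}$,
and hence of $E^{e-1}$. So $K$ is zero or has dimension less than $e$.
Therefore $E^{e}\to K$ is not injective, and $N^{e+1}\ne0$ by (\ref{les}).
Since $E^{e+1}=0$, multiplication by $\hbar$ is injective on $N^{e+1}$.

If $BB_{<0}=B$, then $\hbar^{s}=\sum a_{j}b_{j}$ in $\tilde B$ for some
$s$, where each $a_{j}$ has positive charge. A nonzero element $y$ of
$N^{e+1}$ of maximal charge satisfies $ya_{j}=0$ for all $j$. Thus
$y\hbar^{s}=0$, a contradiction.
\end{proof}

In the rest of this section, $V$ is finitely strongly generated. Fix a
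finite set of strong generators of positive weight, homogeneous for both
gradings, and call their modes the {\it generating modes}. Let
$S_{\lambda}$ be the set of generating modes $a(\mu)$ with
$\lambda(\mu)>0$. The {\it degree} of a word is the sum of the weights of
its vectors. We filter $B(\rho,\lambda)$ by degree.

\begin{lemma}\label{pbw}
Let $\rho\in\E$ and $\lambda,\lambda'\in\E_{\R}$.
\begin{enumerate}
\item A vector of a $\rho$-module which is annihilated by $S_{\lambda}$ is
annihilated by $I_{\lambda}$. In particular, if
$S_{\lambda'}\subset S_{\lambda}$, then $M(\rho,\lambda)$ is a graded
quotient of $M(\rho,\lambda')$.
\item The algebra $\gr B(\rho,\lambda)$ is commutative. It is generated by
the finitely many generating modes $a(\mu)$ with $\lambda(\mu)=0$.
\item As a right $B(\rho,\lambda)$-module, $M(\rho,\lambda)$ is generated
by the words in the generating modes $a(\mu)$ with $\lambda(\mu)<0$.
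\end{enumerate}
\end{lemma}
\begin{proof}
A vector of positive weight is a sum of vectors $a_{n}b$, where $a$ is a
generator and $n<0$. On any given vector, (\ref{jacobi}) expresses a mode
of $a_{n}b$ as a finite combination of products of a mode of $a$ and a mode
of $b$, and of modes of vectors of smaller weight. By induction on the
weight, a word applied to a given vector is a combination of words in
generating modes, of the same index and no larger degree. By the case $n=0$
of (\ref{jacobi}), permuting the letters changes the result by words of
smaller degree. So, by induction on the degree, we may take the words to be
arranged with $\lambda$ nondecreasing from left to right. All the
assertions follow.
\end{proof}

The group $\Gamma$ is now finitely generated, and $\E$ is an affine space
over $\Hom(\Gamma,\C)$. For $\mu\ne0$, the set of $\lambda\in\E_{\R}$ with
$\lambda(\mu)=0$ is empty or a hyperplane. So the injective $\lambda$ are
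dense in $\E_{\R}$. The indices of generating modes lie in finitely many
cosets of $\Z$. Hence $S_{\lambda}\subset S_{\lambda'}$ for all $\lambda'$
near $\lambda$, with equality if $\lambda$ is injective.

\begin{thm}\label{periodic}
Let $\lambda\in\E_{\R}$ be injective and let $\chi\in\Hom(\Gamma,\Z)$. For
every $\rho\in\E$, we have $M(\rho,\lambda)\ne0$ if and only if
$M(\rho+\chi,\lambda)\ne0$.
\end{thm}
\begin{proof}
The automorphism $\nu\mapsto\nu+\chi(\nu)$ of $P$ induces an isomorphism of
vector spaces $M(\rho+\chi,\lambda+\chi)\cong M(\rho,\lambda)$. It also
shows that $\lambda+\chi$ is injective. So it suffices to prove, for every
$\rho$, that $M(\rho,\lambda)$ and $M(\rho,\lambda+\chi)$ vanish together.
Along the segment from $\lambda$ to $\lambda+\chi$, the set $S_{\lambda'}$
changes only at finitely many interior points. By Lemma \ref{pbw}, we need
only compare $M(\rho,\lambda'+\epsilon\chi)$ with
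$M(\rho,\lambda'-\epsilon\chi)$, where $\lambda'$ is such a point and
$\epsilon>0$ is small.

The set $S_{\lambda'+\epsilon\chi}$ consists of $S_{\lambda'}$ and the
generating modes $a(\mu)$ with $\lambda'(\mu)=0$ and $\chi(\mu)>0$. Grade
$B=B(\rho,\lambda')$ by $\chi$. If $X=B/BB_{>0}$ is nonzero, then
$w\otimes1$ is a nonzero vector of the $\rho$-module
$M(\rho,\lambda')\otimes_{B}X$, and it is annihilated by
$S_{\lambda'+\epsilon\chi}$. So $M(\rho,\lambda'+\epsilon\chi)\ne0$ by
Lemma \ref{pbw}. Conversely, the graded surjection
$M(\rho,\lambda')\to M(\rho,\lambda'+\epsilon\chi)$ annihilates $B_{>0}$
and hence $BB_{>0}$. Thus
\[
M(\rho,\lambda'+\epsilon\chi)=0\iff BB_{>0}=B.
\]
In the same way, $M(\rho,\lambda'-\epsilon\chi)=0$ if and only if
$BB_{<0}=B$. The two conditions are equivalent by Lemma \ref{pbw} and
Proposition \ref{ring}.
\end{proof}

\section{Generalized twisted modules associated to arbitrary automorphisms}

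Let $C_{2}(V)$ be the span of the vectors $a_{-2}b$. The quotient
$V/C_{2}(V)$ is a commutative algebra under $a\cdot b=a_{-1}b$. Let
$R_{A}(V)$ be its quotient by the ideal generated by the $V^{[\alpha]}$
with $\alpha\ne0$. For $A=\C/\Z$, this is the coordinate ring of the
fixed-point scheme of $\sigma$ on the associated scheme of $V$.

We can now prove our main result.

\begin{thm}\label{main}
Let $V$ be a finitely strongly generated vertex operator algebra of CFT
type, and let $g$ be any automorphism of $V$.
\begin{enumerate}
\item There exists an irreducible lower-bounded generalized $g$-twisted
$V$-module.
\item Let $V$ be graded by $A=\C/\Z$ or $A=\C$ compatibly with $g$. If
$\dim R_{A}(V)<\infty$, in particular if $V$ is $C_{2}$-cofinite, then this
module can be taken to be strongly $A$-graded.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\lambda_{0}=\re\rho_{0}$, and choose an injective $\lambda$ so close
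to $\lambda_{0}$ that $S_{\lambda_{0}}\subset S_{\lambda}$. Let
\[
\Sigma=\{\rho\in\E\mid M(\rho,\lambda)\ne0\}.
\]
For $\lambda'\in\E_{\R}$ near $\lambda$ we have
$S_{\lambda'}=S_{\lambda}$, so
$M(\lambda',\lambda)\cong M(\lambda',\lambda')$. This is nonzero by
Proposition \ref{growth} and Theorem \ref{analytic}. Thus $\Sigma$ contains
a nonempty open subset of $\E_{\R}$ and is Zariski dense in $\E$.

The relations (\ref{jacobi}) are polynomial in $\rho$. We can therefore
carry out the construction of Section 2 over the coordinate ring
$\mathcal{O}$ of $\E$. It gives a filtered $\mathcal{O}$-algebra
$\mathbf{B}$ whose fiber at $\rho$ is $B(\rho,\lambda)$. The proof of Lemma
\ref{pbw} shows that $\gr\mathbf{B}$ is a finitely generated commutative
$\mathcal{O}$-algebra. By generic freeness \cite[Theorem 14.4]{E}, there is
a nonzero $f\in\mathcal{O}$ such that $\gr\mathbf{B}[f^{-1}]$ is free over
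$\mathcal{O}[f^{-1}]$. Its graded pieces are then projective, so the
filtration splits and $\mathbf{B}[f^{-1}]$ is free. The fibers at the
points where $f\ne0$ are therefore all zero or all nonzero. Since $\Sigma$
is dense, they are all nonzero.

The set $\rho_{0}+\Hom(\Gamma,\Z)$ is Zariski dense in $\E$. So it contains
a point where $f\ne0$, and Theorem \ref{periodic} gives
$\rho_{0}\in\Sigma$. The nonzero module $M=M(\rho_{0},\lambda)$ is a graded
quotient of $M(\rho_{0},\lambda_{0})$ by Lemma \ref{pbw}. Hence
$M_{\nu}=0$ when $\re\rho_{0}(\nu)>0$, and Proposition \ref{module} proves
the first assertion.

For the second, we must show that each $M_{\nu}$ is finite dimensional.
Since $\lambda$ is injective, $B(\rho_{0},\lambda)=M_{0}$. There are only
finitely many words of a given index in the generating modes with
$\lambda<0$. So by Lemma \ref{pbw} it suffices to treat $M_{0}$.

For homogeneous $v\in V^{[0]}$, let $\pi(v)$ be the class of $v(0)w$ in the
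component of degree $\wt v$ of $\gr M_{0}$. Let $a\in V^{[\alpha]}$ and
$b\in V^{[-\alpha]}$. Choose $\mu\in P$ over $\alpha$ with
$0<\lambda(\mu)\le1$, and apply (\ref{jacobi}) with $\nu=-\mu$ and $n<0$ to
$w$. The right-hand side represents $\pi(a_{n}b)$. The left-hand side
vanishes unless $n=-1$ and $\lambda(\mu)=1$. In that case $\mu=1$ and
$\alpha=0$, and it equals $a(0)b(0)w$. Thus $\pi$ induces an algebra
homomorphism $R_{A}(V)\to\gr M_{0}$. It is surjective by Lemma \ref{pbw},
so $\dim M_{0}<\infty$.
\end{proof}

\begin{rema}
For $A=\C$, the second assertion gives strongly $\C$-graded modules for
$g=e^{2\pi i\mathcal{D}}$, where $\mathcal{D}$ is any derivation of $V$
annihilating $\omega$ and $V$ is graded by its generalized eigenspaces,
provided that $\dim R_{\C}(V)<\infty$. The main theorem of \cite{H1} treats
$\mathcal{D}=u_{0}$. In that case it needs no finiteness hypothesis, but it
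gives no common lower bound for the weights.
\end{rema}

Theorem \ref{analytic} also applies to algebras which are not known to be
finitely generated.

\begin{cor}\label{subquotient}
Let $V$ be a vertex operator algebra of CFT type and $g$ an automorphism of
$V$. There exists an irreducible lower-bounded generalized $g$-twisted
$V$-module in each of the following cases.
\begin{enumerate}
\item The pair $(V,g)$ has moderate growth.
\item The order of $g$ is finite and $V$ is, as a graded vertex algebra, a
quotient of a graded subalgebra of a finitely strongly generated vertex
operator algebra $\tilde V$ of CFT type. In this case $A_{g}(V)\ne0$.
\end{enumerate}
In the second case, $g$ need not come from an automorphism of $\tilde V$.
\end{cor}
\begin{proof}
Take $A=\C/\Z$. In the first case $\rho_{0}$ is real and $g_{\rho_{0}}=g$,
so Theorem \ref{analytic} and Proposition \ref{module} apply. In the second
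case, the norms given by Proposition \ref{growth} for $(\tilde V,1)$ induce
norms on the weight spaces of $V$ with the same bounds. Replace $\|v\|$ by
$\max_{j}\|g^{j}v\|$. Then $g$ is an isometry. Since
$g^{j}a_{n}=(g^{j}a)_{n}g^{j}$, the bounds on the modes of a basis of
$V_{\le D}$ change only by a constant factor. So $(V,g)$ has moderate
growth. The top level of the resulting module is a nonzero
$A_{g}(V)$-module by \cite{DLM1}.
\end{proof}

We now show that the hypothesis on $R_{A}(V)$ cannot be dropped from the
second part of Theorem \ref{main}. Let $\mathfrak{g}=\mathfrak{sp}_{4}$,
with the invariant form for which long roots have square length $2$. Let
$\mathfrak{g}=\mathfrak{k}\oplus\mathfrak{p}$ be the symmetric
decomposition in which
$\mathfrak{k}=\mathfrak{sl}_{2}\oplus\mathfrak{sl}_{2}$ corresponds to the
long roots and $\mathfrak{p}=\C^{2}\otimes\C^{2}$. Let $V$ be the simple
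affine vertex operator algebra of $\mathfrak{g}$ at level $-1/2$. It is of
CFT type, self-dual, and strongly generated by $V_{(1)}=\mathfrak{g}$. Let
$g$ be the involution of $V$ which is $1$ on $\mathfrak{k}$ and $-1$ on
$\mathfrak{p}$.

\begin{thm}\label{counter}
For this $V$ and $g$, every strongly $\C/\Z$-graded generalized $g$-twisted
$V$-module is zero, and so is every ordinary $g$-twisted $V$-module.
\end{thm}
\begin{proof}
Let $\Omega_{\mathfrak{k}}$ and $\Omega_{\mathfrak{p}}$ be the sums of the
vectors $x_{-1}x$ over orthonormal bases of $\mathfrak{k}$ and
$\mathfrak{p}$. The dual Coxeter numbers of $\mathfrak{sp}_{4}$ and
$\mathfrak{sl}_{2}$ are $3$ and $2$, so the Sugawara vectors of
$\mathfrak{g}$ and $\mathfrak{k}$ are
\[
\omega=\tfrac15(\Omega_{\mathfrak{k}}+\Omega_{\mathfrak{p}}),\qquad
\omega^{\mathfrak{k}}=\tfrac13\Omega_{\mathfrak{k}}.
\]
They are equal by the usual criterion for a conformal embedding (see
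\cite{AP}), whose proof we recall. The Casimir element $C_{\mathfrak{k}}$
of $\mathfrak{k}$ acts on $\mathfrak{p}$ as $3$, so
$\omega^{\mathfrak{k}}_{1}$ is the identity on all of $\mathfrak{g}$. Thus
$\omega'=\omega-\omega^{\mathfrak{k}}$ satisfies $\omega'_{n}x=0$ for
$x\in\mathfrak{g}$ and $n\ge1$. By skew-symmetry, $x_{n}\omega'=0$ for
$n\ge1$. So $\omega'$ generates a proper ideal and is zero. Hence
\begin{equation}\label{null}
2\Omega_{\mathfrak{k}}=3\Omega_{\mathfrak{p}}.
\end{equation}

Let $W$ be a strongly $\C/\Z$-graded generalized $g$-twisted module with
$W_{[n]}^{[\alpha]}\ne0$. Let $r\in\frac12\Z$ be maximal such that
$X=W_{[n-r]}^{[\alpha+r]}$ is nonzero. (For an ordinary module, omit the
upper index.) Then $X$ is a finite-dimensional $\mathfrak{k}$-module
annihilated by all modes of positive index.

We apply (\ref{jacobi}) to $X$ with $n=-1$, $\nu=-\mu$ and $a=b=x$, where
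$(x,x)=1$. Note that $x_{0}x=0$ and $x_{1}x=-\frac12\one$. For
$x\in\mathfrak{k}$ and $\mu=1$, we obtain $(x_{-1}x)(0)=x(0)^{2}$. For
$x\in\mathfrak{p}$ and $\mu=\frac12$, we obtain
\[
0=(x_{-1}x)(0)-\frac12\binom{1/2}{2},
\]
that is, $(x_{-1}x)(0)=-\frac1{16}$. Since $\dim\mathfrak{p}=4$,
(\ref{null}) shows that $C_{\mathfrak{k}}$ acts on $X$ as $-\frac38$. But
the eigenvalues of $C_{\mathfrak{k}}$ on finite-dimensional modules are the
numbers $\frac12j(j+2)+\frac12j'(j'+2)$ with integers $j,j'\ge0$. This is a
contradiction.
\end{proof}

\begin{rema}
The involution $g$ equals $e^{2\pi iu_{0}}$, where $u$ is half the coroot
of a long root. So it has nonzero strongly $\C$-graded twisted modules by
\cite{H1}, and nonzero lower-bounded ones by Theorem \ref{main}. Theorem
\ref{counter} shows that the $\C$-grading in the main theorem of \cite{H1}
cannot be replaced by a $\C/\Z$-grading, whatever construction is used.
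\end{rema}

\end{document}
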